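\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\allowdisplaybreaks

\title[The critical order of discrepancy for $\times 2\times 3$ orbits]{\bf The critical order of discrepancy for $\times 2\times 3$ orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s_1<s_2<\ldots$ be the integers of the form $2^a3^b$. Philipp proved that for almost all $\alpha$ the discrepancy $D_N$ of $(\{s_n\alpha\})_{n\geq1}$ obeys a law of the iterated logarithm, so that $ND_N$ reaches the order $\sqrt{N\log\log N}$. We construct a set of numbers $\alpha$ of full Hausdorff dimension for which $ND_N=\mathcal{O}(N^{1/4+\varepsilon})$, and we show that $1/4$ is the smallest exponent for which such a set exists. For a finitely generated semigroup of rank $r\geq 2$ the critical exponent is $\frac12-\frac1{2r}$. The numbers we construct attain it for all these semigroups at once.
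\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sect_a}

The discrepancy of the first $N$ terms of a sequence $(x_n)_{n\geq1}$ in $[0,1)$ is
$$
D_N:=\sup_{0\leq a<b\leq1}\left|\frac1N\#\{1\leq n\leq N\mid a\leq x_n<b\}-(b-a)\right|.
$$
A real number $\alpha$ is normal in base 2 exactly when $D_N\to0$ for its orbit $\{\alpha\},\{2\alpha\},\{4\alpha\},\ldots$. A problem going back to Korobov asks how fast this convergence can be. By a theorem of Schmidt \cite{Schm}, every sequence has $ND_N\geq c\log N$ for infinitely many $N$. Levin \cite{Lev} found an $\alpha$ with $ND_N=\mathcal{O}((\log N)^2)$, and Hofer and Larcher \cite{HL} proved that this is the true order for his number. So a well-chosen orbit is far better distributed than a typical one, for which $ND_N$ reaches the order $\sqrt{N\log\log N}$.

We study the same problem when several multiplications act together. Throughout, a \emph{semigroup} is the set $S=\{s_1<s_2<\ldots\}$ of all products of non-negative powers of finitely many given integers greater than 1. Its \emph{rank} $r$ is the rank of the subgroup of $\mathbb{Q}_{>0}$ which it generates. We write $D_N(S,\alpha)$ for the discrepancy of $(\{s_n\alpha\})_{n\geq1}$. The basic example of rank 2 is Furstenberg's semigroup $\{2^a3^b\}$, for which the orbit of every irrational number is dense \cite{Fur}.

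In rank $r\geq2$ no orbit attains Schmidt's bound. Indeed, there is a $c=c(S)>0$ such that for every $\alpha$
\begin{equation}\label{equ_all}
ND_N(S,\alpha)\geq c\,(\log N)^r\quad\text{for infinitely many }N.
\end{equation}
This follows by adapting the argument given for base 2 in the introduction of \cite{HL}, using the counting estimates of Lemma~\ref{lem_count} below. Let $T$ be large and let $\Delta$ be the maximum of $ND_N$ over all $N$ with $s_N\leq2^{2T}$. These $N$ satisfy $\log N\ll\log T$, so it suffices to show $\Delta\gg(\log T)^r$, and we may assume $\Delta\leq T^{1/4}$. There are $\gg T^r$ elements $s\leq2^T$ in $S$, hence one of them has $\{s\alpha\}\ll T^{1/4-r}$. Then $\{us\alpha\}\ll T^{1/2-r}$ for each of the $\gg(\log T)^r$ elements $u\leq T^{1/4}$ of $S$. But $S\cap[s,sT^{1/4}]$ consists of only $\mathcal{O}(T^{r-1}\log T)$ consecutive terms. At most $2\Delta+o(1)$ of the corresponding points can lie in an interval of length $\mathcal{O}(T^{1/2-r})$, and \eqref{equ_all} follows.

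The known upper bounds are metric. For semigroups with pairwise coprime generators, the Hardy--Littlewood--P\'olya sequences, Philipp \cite{Phi} showed that
$$
0<\limsup_{N\to\infty}\frac{ND_N(S,\alpha)}{\sqrt{N\log\log N}}<\infty
$$
for almost all $\alpha$, and Fukuyama and Nakata \cite{FN} determined the value. Aistleitner, Becher, Scheerer and Slaman \cite{ABSS} constructed a number with $ND_N=\mathcal{O}(\sqrt N)$ in each integer base separately. We know of no earlier example with $ND_N(S,\alpha)=o(\sqrt N)$ for any semigroup of rank at least 2.

The difficulty is a shortage of digits. The first $N$ points are determined, to any relevant precision, by about $N^{1/r}$ binary digits of $\alpha$. In rank 1 there is a new digit for every new point, whereas in rank $r$ one digit has to serve $N^{1-1/r}$ points. We will show that the square root of this last number is the critical order. Put
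$$
\beta_r:=\frac12-\frac1{2r}.
$$

\begin{theorem}\label{thm_a}
There is a set of real numbers $\alpha$ of Hausdorff dimension $1$ with the following property. For every semigroup $S$, of rank $r$ say, and for every $\varepsilon>0$ we have
$$
ND_N(S,\alpha)=\mathcal{O}\left(N^{\beta_r+\varepsilon}\right).
$$
In particular $ND_N=\mathcal{O}(N^{1/4+\varepsilon})$ for $S=\{2^a3^b\}$.
\end{theorem}

\begin{theorem}\label{thm_b}
Let $S$ have rank $r\geq2$ and let $\beta<\beta_r$. Then the set of all $\alpha$ with $ND_N(S,\alpha)=\mathcal{O}(N^\beta)$ has Hausdorff dimension less than $1$.
\end{theorem}

Rank 1 is included in Theorem~\ref{thm_a} because it needs no extra work. For a single base the bound is weaker than Levin's, and we do not settle the question of \cite{HL} about the best power of $\log N$ in that case. In higher rank the following \textbf{question} is left open: does any $\alpha$ at all beat the exponent $\beta_r$?

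For Theorem~\ref{thm_a} we draw the digits of $\alpha$ at random, with a small bias against the error accumulated so far. The linear form of the bias comes from the self-balancing walk of Alweiss, Liu and Sawhney \cite{ALS}, and a related use of biased sampling appears in \cite{DFGR}. The bias has to act on very short intervals of $\alpha$. There an approximate relation $h_1s^{(1)}+\ldots+h_ks^{(k)}\approx0$ between elements of $S$ is as harmful as an exact one, so the finiteness theorems for unit equations used in \cite{Phi} do not suffice. We show instead that approximate relations are rare, by means of Habegger's approximate version \cite{Hab} of the Pila--Wilkie theorem. This also gives Theorem~\ref{thm_b}.

\section{The semigroup $S$ and three auxiliary results}\label{sect_b}

We write $e(x)=e^{2\pi ix}$. The letter $T$ denotes a large parameter. Implied constants, and the meaning of ``large'', may depend on the semigroups and on fixed parameters such as $\varepsilon,k,K,m,p$. A quantity is \emph{negligible} if it is uniformly $\mathcal{O}(T^{-A})$ for every fixed $A$. An \emph{octave} is an interval $[x,2x]$.

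Let $S$ have rank $r$, and let $g_1,\ldots,g_r$ be a basis of the group generated by $S$. For $v\in\mathbb{R}^r$ we put $L(v):=v_1\log g_1+\ldots+v_r\log g_r$. Every $s\in S$ equals $e^{L(v)}$ for a unique $v\in\mathbb{Z}^r$. The exponents in the prime factorization of $s$ are an injective linear function of $v$, so $|v|\ll\log s$.

\begin{lemma}\label{lem_count}
We have $\#(S\cap[1,2^T])\asymp T^r$, and $\#(S\cap[x,2x])\ll T^{r-1}$ for $x\leq2^{3T}$. Further there is a $g\in S$ such that $\#(S\cap[x,gx))\gg T^{r-1}$ for $x\geq2^T$.
\end{lemma}
\begin{proof}
The upper bounds hold because $|v|\ll T$, and because in an octave $v_1,\ldots,v_{r-1}$ leave only $\mathcal{O}(1)$ choices for $v_r$. For the lower bounds choose $r$ multiplicatively independent elements of $S$, and call one of them $g$. They have $\gg T^r$ power products below $2^T$. The $r-1$ elements other than $g$ have $\gg T^{r-1}$ power products below $x$, and each of these is moved into $[x,gx)$ by a power of $g$.
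\end{proof}

\begin{lemma}\label{lem_baker}
Let $\Gamma$ be a finitely generated subgroup of $\mathbb{Q}_{>0}$ and let $K\geq1$. There is a $c\geq1$ with the following property. If $T$ is large, $\gamma\in\Gamma$ has numerator and denominator at most $2^{7T}$, and $h,h'$ are integers in $[1,T^K]$, then
$$
|\log\gamma|\geq T^{-c}\ \text{ if }\gamma\neq1,\qquad
|\log(\gamma h/h')|\geq e^{-c(\log T)^2}\ \text{ if }\gamma h\neq h'.
$$
\end{lemma}
\begin{proof}
By Baker and W\"ustholz \cite{BW}, a non-zero number $b_1\log a_1+\ldots+b_n\log a_n$ has modulus at least $\exp(-C(n)\log A_1\cdots\log A_n\log B)$. Here $a_i$ is a positive rational with numerator and denominator at most $A_i$, the $b_i$ are integers with $|b_i|\leq B$, and $A_i,B\geq e$. We apply this to the primes occurring in $\Gamma$, with exponents of modulus at most $7T$. For the second bound we add the number $h/h'$.
\end{proof}

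We will use this together with $|x-y|\geq\frac12\max(x,y)\min(1,|\log(x/y)|)$ for $x,y>0$.

Let $\mathcal{T}(H)$ be the space of real trigonometric polynomials $f(x)=\sum_{1\leq|h|\leq H}\hat f(h)e(hx)$. Let $\mathcal{C}(H)$ be the set of those $f\in\mathcal{T}(H)$ with $|\hat f(h)|\leq1/|h|$ for all $h$.

\begin{lemma}\label{lem_selberg}
For every positive integer $H$ there is a set $\mathcal{F}(H)\subseteq\mathcal{C}(H)$ with $\mathcal{O}(H^2)$ elements such that all points $x_1,\ldots,x_N\in[0,1)$ satisfy
$$
ND_N\ll\frac NH+\max_{f\in\mathcal{F}(H)}\left|\sum_{n=1}^Nf(x_n)\right|.
$$
\end{lemma}
\begin{proof}
At a cost of $\mathcal{O}(N/H)$ we may restrict to intervals with endpoints in $H^{-1}\mathbb{Z}$. The indicator function of such an interval lies between its two Selberg polynomials of degree $H$, each at $L^1$-distance $1/(H+1)$ from it \cite[Chapter 1]{Mon}. Their non-constant coefficients are therefore at most $\frac1{\pi|h|}+\frac1{H+1}\leq\frac2{|h|}$ in modulus. We subtract the constant terms and divide by 2.
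\end{proof}

\section{Some properties of approximate relations in $S$}\label{sect_c}

By a \emph{cell} we mean a non-empty connected open subset, of dimension $d$, of the non-singular locus of a real algebraic set of dimension $d$. A cell is a connected real analytic manifold. Locally its coordinates are analytic algebraic functions of $d$ of them.

The next lemma is \cite[Theorem 6]{Hab}, numbered as in the arXiv version. We state it only for integer points and for the polynomially bounded o-minimal structure $\mathbb{R}_{\rm an}$. All we need to know about $\mathbb{R}_{\rm an}$ is that it contains the sets defined by equations and inequalities built from real polynomials and the restriction of $\exp$ to $[-1,1]$. Distances refer to the maximum norm.

\begin{lemma}[Habegger]\label{lem_hab}
Let $X\subseteq\mathbb{R}^n$ be closed and definable in $\mathbb{R}_{\rm an}$, and let $\varepsilon>0$. There are $c_0\geq1$ and $\theta\in(0,1]$ such that for all $\lambda_0\geq1/\theta$ and $B\geq1$ there is a family of at most $c_0B^\varepsilon$ cells contained in $X$ with the following property. If $x\in X$ and $|x-q|<c_0^{-1}B^{-\lambda_0}$ for some $q\in\mathbb{Z}^n$ with $|q|\leq B$, then $x$ has distance less than $B^{-\theta\lambda_0}$ from one of these cells.
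\end{lemma}

For $k\geq2$ we will apply it to the closed definable set
$$
X_k:=\left\{(h,v^{(1)},\ldots,v^{(k)})\in\mathbb{R}^k\times(\mathbb{R}^r)^k\ \middle|\ |h_i|\geq\tfrac12,\ |L(v^{(i)})|\leq1,\ \sum_{i=1}^kh_ie^{L(v^{(i)})}=0\right\}.
$$
Its cells are described by the following elementary case of Ax's theorem \cite{Ax}.

\begin{lemma}\label{lem_cell}
Let $D\subseteq X_k$ be a cell. For every index $i$ there is an index $j\neq i$ such that $L(v^{(j)}-v^{(i)})$ is constant on $D$.
\end{lemma}
\begin{proof}
Put $u_j:=L(v^{(j)})$, and suppose that $u_j-u_i$ is non-constant on $D$ for all $j\neq i$. Since $D$ is connected and analytic, there is a point at which none of their differentials vanishes. We restrict to a generic line through this point in a coordinate chart. Then the $h_j$ and $u_j$ become algebraic functions of one variable $t$. They satisfy $\sum_jh_je^{u_j}=0$ and $h_i\not\equiv0$, and $u_j-u_i$ is still non-constant for $j\neq i$.

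Take $j\neq i$ with $h_j\not\equiv0$ and apply the operator $\frac{d}{dt}-h_j'/h_j-u_j'$ to the relation. This removes the $j$th term and leaves the coefficients algebraic. The $i$th term survives. Otherwise $e^{u_i-u_j}$ would be a constant multiple of $h_j/h_i$ and hence algebraic, although it has an essential singularity at each pole of $u_i-u_j$. Repeating this step we remove all terms except the $i$th, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop_a}
Let $k\geq2$, $K\geq1$ and $\varepsilon>0$. There is a $\lambda>0$, and for each large $T$ a set $\mathcal{R}=\mathcal{R}^{-1}$ of at most $T^\varepsilon$ positive rationals, with the following property. Let $x\leq2^{3T}$, let $n_1,\ldots,n_k\in S\cap[x,2x]$, and let $h_1,\ldots,h_k$ be integers with
\begin{equation}\label{equ_rel}
1\leq|h_i|\leq T^K\quad\text{and}\quad|h_1n_1+\ldots+h_kn_k|\leq T^{-\lambda}x.
\end{equation}
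Then for every $i$ there is a $j\neq i$ with $n_j/n_i\in\mathcal{R}$.
\end{proposition}
\begin{proof}
Let $c$ be as in Lemma~\ref{lem_baker}. We use Lemma~\ref{lem_hab} for $X_k$, with $\varepsilon/(2K+2)$ in place of $\varepsilon$, and we choose
$$
B:=T^{K+1},\qquad\lambda_0:=(c+1)/\theta,\qquad\lambda:=(K+1)\lambda_0+1.
$$
For each $T$ this gives a family of at most $c_0T^{\varepsilon/2}$ cells.

Assume \eqref{equ_rel} and write $n_i/n_1=e^{L(v^{(i)})}$ with $v^{(i)}\in\mathbb{Z}^r$. Then $|v^{(i)}|\ll T$, so the integer point $q=(h,v^{(1)},\ldots,v^{(k)})$ has $|q|\leq B$. If we subtract $\sum_ih_in_i/n_1$ from its coordinate $h_1$, we obtain a point of $X_k$ at distance at most $T^{-\lambda}<c_0^{-1}B^{-\lambda_0}$ from $q$. Hence $q$ lies within $2T^{-c-1}$ of a cell $D$ of our family.

For each pair $(D,i)$ fix an index $j$ as in Lemma~\ref{lem_cell}, and let $a_{D,i}$ be the constant value of $L(v^{(j)}-v^{(i)})$ on $D$. Then
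$$
\log(n_j/n_i)=a_{D,i}+\mathcal{O}(T^{-c-1}).
$$
By Lemma~\ref{lem_baker}, at most one quotient of two elements of $S\cap[1,2^{3T+1}]$ satisfies this for a given pair $(D,i)$. Let $\mathcal{R}$ consist of these quotients and their inverses. Then $\#\mathcal{R}\leq2kc_0T^{\varepsilon/2}\leq T^\varepsilon$.
\end{proof}

To a tuple $(n_1,\ldots,n_k)$ we attach the graph on $\{1,\ldots,k\}$ in which $i\neq j$ are joined if $n_j/n_i\in\mathcal{R}$. Proposition~\ref{prop_a} says that under \eqref{equ_rel} this graph has no isolated vertex. We draw two consequences.

\begin{corollary}\label{cor_a}
Let $K,p\geq1$ and $\varepsilon>0$. Let $x\leq2^{3T}$, and for each $s\in S\cap[x,2x]$ let $f_s\in\mathcal{T}(T^K)$ satisfy $|f_s|\leq1$. Then for every interval $I$ with $x|I|\geq2^{(\log T)^2}$ we have
$$
\left(\frac1{|I|}\int_I\Big|\sum_{s\in S\cap[x,2x]}f_s(s\alpha)\Big|^p\,d\alpha\right)^{1/p}\ll T^{(r-1)/2+\varepsilon}.
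$$
\end{corollary}
\begin{proof}
We may assume that $p$ is an even integer. We expand the $p$th power and use Proposition~\ref{prop_a} with $k=p$. If a tuple $(n_1,\ldots,n_p)$ satisfies \eqref{equ_rel} for no choice of the $h_i$, then termwise integration bounds the mean of $\prod_if_{n_i}(n_i\alpha)$ over $I$ by $(2T^K)^pT^\lambda/(x|I|)$. The total contribution of these tuples is negligible.

Each of the other tuples contributes at most 1, and its graph has at most $p/2$ components. It is determined by the graph, by one entry from each component, and by fewer than $p$ elements of $\mathcal{R}$. By Lemma~\ref{lem_count} there are $\ll T^{(r-1)p/2+p\varepsilon}$ such tuples.
\end{proof}

\begin{corollary}\label{cor_b}
For $\varepsilon>0$ there is a $\lambda>0$ such that for $x\leq2^{3T}$ and $A\subseteq S\cap[x,2x]$ the number of $(n_1,n_2,n_3,n_4)\in A^4$ with
$$
|n_1-n_2-n_3+n_4|\leq T^{-\lambda}x\quad\text{and}\quad\{n_1,n_4\}\neq\{n_2,n_3\}
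$$
is $\ll T^\varepsilon\,\#A$.
\end{corollary}
\begin{proof}
We use Proposition~\ref{prop_a} with $k=4$, $K=1$ and $\varepsilon/3$, and we enlarge $\lambda$ so that $\lambda\geq2c+1$. There are $\ll T^\varepsilon\#A$ quadruples with a connected graph.

Any other graph consists of two disjoint edges $\{1,i\}$ and $\{j,l\}$. We fix $n_1$, $n_i$ and $\rho:=n_l/n_j$, which can be done in at most $T^\varepsilon\#A$ ways. The second edge contributes $\pm(1\pm\rho)n_j$ to the linear form. If this is zero, then $n_j=n_l$ and $|n_1-n_i|\leq T^{-\lambda}x$. Lemma~\ref{lem_baker} then gives $n_1=n_i$, which is the excluded case. Otherwise $|1\pm\rho|\geq T^{-c}/2$, so any two admissible values of $n_j$ differ by at most $4T^{c-\lambda}x$. By Lemma~\ref{lem_baker} they coincide.
\end{proof}

\section{The proof of Theorem 1}\label{sect_d}

We will construct a probability measure $\mu$ on $[0,1)$ by prescribing the law of the binary digits of $\alpha$ in stages. For each sufficiently large power of two $T$, \emph{stage $T$} consists of the digits with positions in $(T,2T]$. Let $\ell$ be the least power of two with $\ell\geq(\log T)^3$, and put
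$$
J:=T/\ell,\qquad t_j:=T+j\ell\quad(0\leq j\leq J),\qquad\mathcal{J}:=\{5,6,\ldots,J-2\}.
$$
We call the $t_j$ \emph{cut points}. A dyadic interval has \emph{order} $t$ if its length is $2^{-t}$.

Let $S_1,S_2,\ldots$ be a list of all semigroups, with ranks $r_1,r_2,\ldots$. For $j\in\mathcal{J}$ and $f\in\mathcal{T}(T^{r_a})$ we define the real function
$$
Y_{a,j}f(\alpha):=\sum_{s\in S_a}\ \sum_{h:\ 2^{t_j}\leq|h|s<2^{t_{j+1}}}\hat f(h)\,e(hs\alpha).
$$
Note that the terms are grouped by the size of the frequency $hs$. This makes different groups orthogonal. The next proposition supplies one stage of the construction.

\begin{proposition}\label{prop_b}
Let $m\geq1$, let $T$ be large in terms of $m$, and let $I\subseteq[0,1)$ be a dyadic interval of order $T$. There is a probability measure $\nu$ on $I$, whose density is constant on dyadic intervals of order $2T$, with the following two properties.
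\begin{enumerate}
\item[(i)] If $I''\subseteq I'\subseteq I$ are dyadic intervals of orders $t_{j+1}$ and $t_j$, then $\nu(I'')\leq3\cdot2^{-\ell}\nu(I')$.
\item[(ii)] For all $a\leq m$, $f\in\mathcal{C}(T^{r_a})$ and $n\in\mathcal{J}$ we have
$$
\nu\left(\Big|\sum_{j=5}^nY_{a,j}f\Big|>T^{(r_a-1)/2+1/m}\right)\leq T^{-m}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta:=1/(2m)$ and $\eta:=T^{-3\delta}$. Let $\G_j$ be the $\sigma$-algebra generated by the first $t_j$ digits. The symbol $\E$ without index refers to Lebesgue measure on $[0,1)$.

\medskip
\textbf{Step 1: The increments.} Let $\mathcal{H}$ be the real vector space of tuples $f=(f_1,\ldots,f_m)$ with $f_a\in\mathcal{T}(T^{r_a})$. We give it the inner product
$$
\langle f,g\rangle:=\sum_{a=1}^m\sum_h|h|\,\hat f_a(h)\overline{\hat g_a(h)}
$$
with norm $\|\cdot\|$. We also need the norm
$$
\|f\|_*:=\max_{a}\ \max_{1\leq H_1\leq H_2\leq T^{r_a}}\ \max_x\Big|\sum_{H_1\leq|h|\leq H_2}\hat f_a(h)e(hx)\Big|.
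$$
Each sum on the right has the form $\langle f,g\rangle$ with $\|g\|\ll\sqrt{\log T}$. By Bernstein's inequality we lose at most a factor 2 if we restrict $x$ to multiples of $1/(10T^{r_a})$. So there is a set $\mathcal{N}$ of $T^{\mathcal{O}(1)}$ vectors of norm $\ll\sqrt{\log T}$ with
\begin{equation}\label{equ_net}
\|f\|_*\leq2\max_{g\in\mathcal{N}}|\langle f,g\rangle|\ll\sqrt{\log T}\,\|f\|.
\end{equation}
For $j\in\mathcal{J}$ we define a vector $y_j(\alpha)\in\mathcal{H}$ and a positive semidefinite operator $Q_j$ on $\mathcal{H}$ by
$$
\langle f,y_j(\alpha)\rangle=\sum_{a=1}^mT^{-(r_a-1)/2}\,Y_{a,j}f_a(\alpha),\qquad
Q_jf=\int_0^1\langle f,y_j(\alpha)\rangle\,y_j(\alpha)\,d\alpha.
$$
The function $y_j$ is a trigonometric polynomial in $\alpha$ with $T^{\mathcal{O}(1)}$ terms and bounded coefficients. Its frequencies have modulus in $[2^{t_j},2^{t_{j+1}})$. Hence it differs negligibly from
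$$
\bar y_j:=\E[y_j\mid\G_{j+2}].
$$

The elements $s$ occurring in $Y_{a,j}$ lie in $\mathcal{O}(\ell)$ octaves, and they satisfy $s\,2^{-t_{j-1}}\geq2^\ell T^{-r_a}$. So Corollary~\ref{cor_a} gives, for all fixed $p$ and $\varepsilon$,
\begin{equation}\label{equ_mom}
\E\big[|\langle f,y_j\rangle|^p\mid\G_{j-1}\big]^{1/p}\ll T^\varepsilon\|f\|_*.
\end{equation}
By Jensen's inequality the same holds for $\bar y_j$. Taking $p=2$ and using \eqref{equ_net} we see that $0\leq\eta Q_j\leq1$.

Let $k$ be a frequency of $y_j$ and $k'$ a frequency of $y_i$. Lemma~\ref{lem_baker}, applied to the group generated by $S_1,\ldots,S_m$, shows that either $k+k'=0$ or $|k+k'|\geq2^{t_j-\ell/2}$. The first case requires $i=j$. Integrating term by term we obtain, for $u<j$,
\begin{equation}\label{equ_orth}
\E[y_j\mid\G_u]\approx0,\qquad
\E[\langle f,y_i\rangle y_j\mid\G_u]\approx\begin{cases}Q_jf&\text{if }i=j,\\0&\text{if }i\neq j.\end{cases}
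\end{equation}
Here $\approx$ denotes equality up to a negligible error, and $\|f\|\leq T^{\mathcal{O}(1)}$. In \eqref{equ_mom} and \eqref{equ_orth} the vector $f$ may depend on the digits on which we condition.

\medskip
\textbf{Step 2: The measure.} We record the accumulated error separately in each residue class modulo 7. Let
$$
z_5=\ldots=z_{11}:=0,\qquad z_{j+7}:=z_j+\bar y_j\quad(j\in\mathcal{J}).
$$
Then $z_j$ is $\G_{j-5}$-measurable. Let $w_j:=z_j$ if $\|z_j\|_*\leq T^{2\delta}$, and $w_j:=0$ otherwise. For $j\in\mathcal{J}$ put
$$
U_j:=-\eta\langle w_j,\bar y_j\rangle,\qquad V_j:=U_j\mathbf{1}_{\{|U_j|\leq1/4\}},\qquad P_j:=1+V_j-\E[V_j\mid\G_{j-1}].
$$
The function $P_j$ is $\G_{j+2}$-measurable, takes values in $[\frac12,\frac32]$, and satisfies $\E[P_j\mid\G_{j-1}]=1$. By \eqref{equ_mom} we have $\E[|U_j|^p\mid\G_{j-1}]\ll T^{-\delta p/2}$ for every $p$, and by \eqref{equ_orth} we have $\E[U_j\mid\G_{j-1}]\approx0$. Since $|U_j-V_j|\leq4^{p-1}|U_j|^p$, it follows that
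\begin{equation}\label{equ_trunc}
\E\big[\,|P_j-1+\eta\langle w_j,y_j\rangle|\ \big|\ \G_{j-1}\big]\approx0.
\end{equation}

We call $(t_{j-1},t_{j+2}]$ the \emph{range} of $j$, and we want to use $P_j$ as the conditional density of the digits in this range. Neighbouring ranges overlap, so we select among them at random. Let $\omega=(\omega_j)$ be independent fair bits. Call $j\in\mathcal{J}$ \emph{active} if $\omega_j=1$ and $\omega_{j+1}=\ldots=\omega_{j+4}=0$. This has probability $1/32$, and distinct active indices differ by at least 5.

Let $\nu_\omega$ have the density $\prod_{j\text{ active}}P_j$ with respect to normalized Lebesgue measure on $I$. Thus the digits in the range of an active $j$ have conditional density $P_j$ given the earlier digits, and all other digits after the first $T$ are fair coin tosses. Let $\nu$ be the average of $\nu_\omega$ over $\omega$.

Under $\nu_\omega$, the conditional density of the digits in $(t_j,t_{j+1}]$ is either 1 or of the form $\E[P_i\mid\G_{j+1}]/\E[P_i\mid\G_j]$, which is at most 3. So (i) holds for every $\nu_\omega$, and therefore for $\nu$.

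\medskip
\textbf{Step 3: The drift.} We claim that, with $\kappa:=\eta/32$,
\begin{equation}\label{equ_drift}
\E_\nu[\bar y_j\mid\G_{j-5}]\approx-\kappa Q_jw_j\qquad(j\in\mathcal{J}).
\end{equation}
Fix $\omega$. There is at most one active $i$ with $|i-j|\leq2$. If there is none, then the digits in the range of $j$ are fair, and $\E_{\nu_\omega}[\bar y_j\mid\G_{j-1}]\approx0$. If there is one, put $u:=\min(i,j)-1$. No other active range meets the range of $i$ or of $j$, and $w_i$ is $\G_u$-measurable. Hence \eqref{equ_trunc} gives
$$
\E_{\nu_\omega}[\bar y_j\mid\G_u]=\E[P_i\bar y_j\mid\G_u]\approx\E\big[(1-\eta\langle w_i,y_i\rangle)y_j\mid\G_u\big].
$$
By \eqref{equ_orth} this is $\approx-\eta Q_jw_j$ if $i=j$, and $\approx0$ otherwise. In all cases we get
$$
\E_{\nu_\omega}[\bar y_j\mid\G_{j-5}]\approx-\eta\,\mathbf{1}_{\{j\text{ active}\}}\,Q_jw_j.
$$
The restriction of $\nu_\omega$ to $\G_{j-5}$ depends only on which $i\leq j-5$ are active, hence only on the bits with index less than $j$. Whether $j$ is active is independent of these bits. Averaging over $\omega$ proves \eqref{equ_drift}.

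\medskip
\textbf{Step 4: The error stays small.} Put $\xi_j:=\bar y_j-\E_\nu[\bar y_j\mid\G_{j-5}]$. This vector is $\G_{j+2}$-measurable, so along each residue class modulo 7 the $\xi_j$ are martingale differences for $\nu$. By \eqref{equ_drift} we have $z_{j+7}\approx z_j-\kappa Q_jw_j+\xi_j$. We compare this with the linear recursion
$$
z'_5=\ldots=z'_{11}:=0,\qquad z'_{j+7}:=(1-\kappa Q_j)z'_j+\xi_j.
$$
Fix $f\in\mathcal{H}$ and an index $n$ with $12\leq n\leq J+5$. Define non-random vectors backwards by $f^{(n-7)}:=f$ and $f^{(j-7)}:=(1-\kappa Q_j)f^{(j)}$. Then
$$
\langle f,z'_n\rangle=\sum_j\zeta_j,\qquad\zeta_j:=\langle f^{(j)},\xi_j\rangle,
$$
where $j$ runs over the elements $n-7,n-14,\ldots$ of $\mathcal{J}$. Since $0\leq\kappa Q_j\leq1$, we have
$$
\|f^{(j-7)}\|^2\leq\|f^{(j)}\|^2-\kappa\langle f^{(j)},Q_jf^{(j)}\rangle.
$$
Consequently
\begin{equation}\label{equ_tele}
\|f^{(j)}\|\leq\|f\|\qquad\text{and}\qquad\sum_j\langle f^{(j)},Q_jf^{(j)}\rangle\leq\|f\|^2/\kappa.
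\end{equation}

By (i), every non-negative $\G_{j+2}$-measurable function $F$ has $\E_\nu[F\mid\G_{j-5}]\leq3^7\,\E[F\mid\G_{j-5}]$. Together with \eqref{equ_net}, \eqref{equ_mom}, \eqref{equ_orth} and \eqref{equ_tele} this yields
$$
\sum_j\E_\nu[\zeta_j^2\mid\G_{j-5}]\ll T^{3\delta}\|f\|^2,\qquad\E_\nu|\zeta_j|^p\ll T^{\delta p}\|f\|^p.
$$
Rosenthal's inequality for martingales \cite[Theorem 2.12]{HH} states that for $p\geq2$
$$
\E_\nu\Big|\sum_j\zeta_j\Big|^p\ll\E_\nu\Big(\sum_j\E_\nu[\zeta_j^2\mid\G_{j-5}]\Big)^{p/2}+\sum_j\E_\nu|\zeta_j|^p.
$$
There are fewer than $T$ terms, so for $p\geq2/\delta$ the right side is $\ll(T^{3\delta/2}\|f\|)^p$. As $p$ is arbitrary, we conclude that for each $f$
\begin{equation}\label{equ_tail}
\max_n|\langle f,z'_n\rangle|\leq T^{7\delta/4}\|f\|\quad\text{outside a set of negligible $\nu$-measure.}
\end{equation}

We apply this to all $f\in\mathcal{N}$. By \eqref{equ_net}, outside a set of negligible measure we have $\|z'_n\|_*\leq\frac12T^{2\delta}$ for all $n$. On this event $z_n\approx z'_n$ for all $n$, by induction. Indeed, as long as $z_j\approx z'_j$ we have $w_j=z_j$, and then $z_{j+7}-z'_{j+7}$ equals $(1-\kappa Q_j)(z_j-z'_j)$ plus the error in \eqref{equ_drift}. The operators $1-\kappa Q_j$ are contractions, so the difference never exceeds the sum of $T$ such errors.

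Finally let $f\in\mathcal{C}(T^{r_a})$, regarded as an element of $\mathcal{H}$ whose other components vanish. Then $\|f\|\ll\sqrt{\log T}$ and
$$
T^{-(r_a-1)/2}\sum_{j=5}^nY_{a,j}f\approx\langle f,z_{n+1}+\ldots+z_{n+7}\rangle.
$$
By \eqref{equ_tail} this has modulus at most $T^{2\delta}=T^{1/m}$ outside a set of negligible measure. This proves (ii).
\end{proof}

We now define $\mu$. We choose $m=m(T)$ tending to infinity so slowly that Proposition~\ref{prop_b} applies in every stage from some stage on. The digits before that stage are fair coin tosses. Given the first $T$ digits, which determine an interval $I$, we draw the digits of stage $T$ according to the measure $\nu$ of Proposition~\ref{prop_b}.

Let $u_1<u_2<\ldots$ be the cut points of all these stages. By (i), a dyadic interval of order $u_n$ has measure at most $3^n2^{-u_n}$. Since $n=o(u_n)$ and $u_{n+1}/u_n\to1$, we get $\mu(I)\ll|I|^{1-\varepsilon}$ for all intervals $I$ and every $\varepsilon>0$. By the mass distribution principle, every set of full $\mu$-measure has Hausdorff dimension 1. There are only countably many semigroups, so it remains to prove the discrepancy bound $\mu$-almost everywhere for a fixed $S=S_a$ of rank $r$ and a fixed $\varepsilon>0$.

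First we observe that Corollary~\ref{cor_a} carries over to $\mu$. Let $F(\alpha)=\sum_{s\in S\cap[x,2x]}f_s(s\alpha)$ be as in that corollary, with $K=r$ and $2^T\leq x\leq2^{2T}$. Choose $n$ with $u_n\leq\log_2x<u_{n+1}$. The corollary applies to all dyadic intervals of order $u_{n-1}$, and $F$ varies by at most 1 on dyadic intervals of order $u_{n+2}$. Using (i) three times we obtain
\begin{equation}\label{equ_oct}
\int|F|^p\,d\mu\ll T^{p((r-1)/2+\varepsilon)}\qquad\text{for every fixed }p.
\end{equation}

Now fix $f\in\mathcal{C}(T^r)$ and $2^T\leq y\leq2^{2T}$, and consider
\begin{equation}\label{equ_sum}
\sum_{s\in S\cap[2^T,y)}f(s\alpha)=\sum_{s\in S\cap[2^T,y)}\ \sum_h\hat f(h)e(hs\alpha).
\end{equation}
Let $n$ be the largest element of $\mathcal{J}$ with $2^{t_{n+1}}\leq y$. All terms of $\sum_{j=5}^nY_{a,j}f$ occur in \eqref{equ_sum}, where this sum is empty if there is no such $n$. It varies by at most 1 on dyadic intervals of order $2T$. So by (ii) its modulus is at most $T^{(r-1)/2+1/m}+1$ outside a set of $\mu$-measure $T^{-m}$.

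In the remaining terms of \eqref{equ_sum}, $s$ lies in one of $\mathcal{O}(\ell)$ octaves at the two ends of $[2^T,y)$. For each such $s$ these terms form an element of $\mathcal{T}(T^r)$ of modulus $\ll\log T$, so \eqref{equ_oct} and Markov's inequality apply to them. Since $m(T)\to\infty$, the sum \eqref{equ_sum} has modulus at most $T^{(r-1)/2+2\varepsilon}$ outside a set of negligible $\mu$-measure.

There are only $T^{\mathcal{O}(1)}$ polynomials $f\in\mathcal{F}(T^r)$ and sets $S\cap[2^T,y)$. Hence the Borel--Cantelli lemma and Lemma~\ref{lem_selberg} give the following for $\mu$-almost all $\alpha$ and all large $T$. For every $y$, the number of points $\{s\alpha\}$ with $s\in S\cap[2^T,y)$ in any interval differs from its expected value by $\mathcal{O}(T^{(r-1)/2+2\varepsilon})$.

If $2^T\leq s_N<2^{2T}$, then $N\asymp T^r$ by Lemma~\ref{lem_count}. Summing over the stages up to $T$ we arrive at
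$$
ND_N(S,\alpha)\ll_\alpha T^{(r-1)/2+2\varepsilon}\ll N^{\beta_r+2\varepsilon}.
$$
This proves Theorem~\ref{thm_a}. \hfill$\Box$

\section{The proof of Theorem 2}\label{sect_e}

We may assume $\beta\geq0$. Choose $0<\gamma\leq1/4$ with $r\beta\leq(r-1)/2-\gamma$. For a positive integer $C$ let $E_C$ be the set of $\alpha\in[0,1)$ with $ND_N(S,\alpha)\leq CN^\beta$ for all $N$. It suffices to bound the dimension of $E_C$ by a number less than 1 which does not depend on $C$.

Let $\lambda$ be given by Corollary~\ref{cor_b} for $\varepsilon=1/2$. Let $T$ be a large integer, and put
$$
W:=\lfloor T^\gamma\rfloor,\qquad M:=\lfloor T^{r-1-3\gamma/2}\rfloor\geq T^{1/2}.
$$
By Lemma~\ref{lem_count} there is an $x$ with $2^TT^{\lambda+4r}\leq x\ll2^TT^{\lambda+4r}$ such that $[x,2x]$ contains $\gg T^{r-1}$ elements of $S$. Since $WM=o(T^{r-1})$, this octave contains disjoint sets $A_1,\ldots,A_W$, each consisting of $M$ consecutive elements of $S$. We define
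$$
G(\alpha):=\sum_{w=1}^W\left(\Big|\sum_{s\in A_w}e(s\alpha)\Big|^2-M\right)=\sum_{w=1}^W\ \sum_{\substack{s,s'\in A_w\\ s\neq s'}}e((s-s')\alpha).
$$
For $\alpha\in E_C$, Koksma's inequality gives
$$
\Big|\sum_{s\in A_w}e(s\alpha)\Big|^2\ll C^2T^{2r\beta}\leq C^2T^{r-1-2\gamma}=o(M).
$$
Hence $G\leq-WM/2$ on $E_C$ once $T$ is large in terms of $C$.

Next we show that such values of $G$ are rare in every dyadic interval $I$ of order $T$. We expand $G^2$ as a sum of at most $T^{4r}$ terms $e((n_1-n_2-n_3+n_4)\alpha)$, where $n_1\neq n_2$ lie in one set $A_w$ and $n_3\neq n_4$ lie in one set $A_{w'}$. The terms whose frequency exceeds $T^{-\lambda}x$ in modulus contribute at most 1 in total to the mean over $I$. There are at most $WM^2$ terms with $n_1=n_3$ and $n_2=n_4$. By Corollary~\ref{cor_b} there are $\ll T^{1/2}WM$ other terms. Therefore
$$
\frac1{|I|}\int_IG^2\,d\alpha\ll WM^2,
$$
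and $G\leq-WM/4$ holds only on a proportion $\ll1/W\ll T^{-\gamma}$ of $I$.

Put $b:=\lambda+6r+1$ and $d:=\lceil b\log_2T\rceil$. Since $|G'|\ll xT^{2r}$, the function $G$ varies by at most 1 on dyadic intervals of order $T+d$. So $G\leq-WM/4$ throughout each such interval that meets $E_C$. The number of these intervals inside $I$ is thus $\ll2^dT^{-\gamma}$. For large $T$ it is at most $2^{\sigma d}$, where $\sigma:=1-\gamma/(2b)$.

We now replace $T$ by $T+d$ and iterate. For infinitely many $T$ this covers $E_C$ by $\mathcal{O}_C(2^{\sigma T})$ intervals of length $2^{-T}$. Hence $E_C$ has Hausdorff dimension at most $\sigma<1$, and Theorem~\ref{thm_b} is proved. \hfill$\Box$

\begin{remark}{\rm
We expect the set in Theorem~\ref{thm_b} to have dimension zero. Our proof cannot show this, because it saves only a factor $T^{-\gamma}$ over a block of $b\log_2T$ digits. Even dimension zero would leave room for a rigid algebraic construction like Levin's. For such exceptional numbers \eqref{equ_all} is the only lower bound we have.}
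\end{remark}

\end{document}
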